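\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sG}{\mathscr{G}}

\begin{document}

\title{\textbf{Sharp pointwise Schauder estimates for parabolic integro-differential equations with singular kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove pointwise $C^{\sigma+\al}$ estimates for solutions of linear parabolic integro-differential equations of order $\sigma$ whose kernels may be singular, non-symmetric and merely measurable in time. We also find the exact smoothness in the jump variable that such estimates require. For kernels of smoothness $\theta$ and solutions that are globally $C^\gamma$ in space, they hold if and only if $\al\le\theta+\gamma$ and $\al<\theta+\sigma$.
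\end{abstract}

\section{Introduction}

A pointwise Schauder estimate derives regularity of a solution at a point from continuity of the data at that point alone. For second order equations, this approach was developed by Caffarelli \cite{Ca}. For linear parabolic integro-differential equations of order $\sigma$, Jin and Xiong \cite{JX} showed that a bounded viscosity solution is $C^{\sigma+\al}$ in $x$ at a point where the kernel and the right-hand side are H\"older continuous in space and time. Their kernels are symmetric, comparable to that of the fractional Laplacian, and $C^2$ in the jump variable. In this paper we remove the symmetry, the comparability and the continuity in time, and we determine how much smoothness in the jump variable is needed.

Let $0<\sigma<2$ and $Q_r=B_r\times(-r^\sigma,0]$. We study the equation
\begin{equation}\label{eq:main}
u_t-Lu=f\quad\text{in }Q_1,\qquad Lu(x,t):=\big(L_{x,t}u(\cdot,t)\big)(x),
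\end{equation}
where $f$ is bounded and each $L_{x,t}$ is a L\'evy operator, that is, an operator of the form
\begin{equation}\label{eq:levy}
A\phi(x)=b\cdot\nabla\phi(x)+\int_{\R^n\setminus\{0\}}\big(\phi(x+y)-\phi(x)-1_{B_1}(y)\,y\cdot\nabla\phi(x)\big)\,\mu(\ud y),
\end{equation}
with $b\in\R^n$ and $\mu$ a nonnegative measure. All dependence on $x$ and $t$ is assumed Borel measurable. Fix $0<\lambda\le\Lambda$ and $\theta\in[0,1]$. The following conditions are required to hold for all $r\in(0,1]$:
\begin{gather}
\int\min(|y|^2,r^2)\,\mu(\ud y)\le\Lambda r^{2-\sigma},\qquad
\Big|b-\int_{B_1\setminus B_r}y\,\mu(\ud y)\Big|\le\Lambda r^{1-\sigma};\label{eq:upper}\\
\int_{B_r}(e\cdot y)^2\,\mu(\ud y)\ge\lambda r^{2-\sigma}\quad\text{for }|e|=1;\label{eq:lower}\\
|\mu(\cdot+h)-\mu|(\R^n\setminus B_r)\le\Lambda r^{-\sigma}(|h|/r)^\theta\quad\text{for }|h|\le r/2.\label{eq:theta}
\end{gather}
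We write $A\in\sU$ if \eqref{eq:upper} holds, $A\in\sG$ if \eqref{eq:lower} holds as well, and $A\in\sG_\theta$ if all three hold. We always assume $L_{x,t}\in\sU$. For $\theta=0$, condition \eqref{eq:theta} follows from \eqref{eq:upper} after enlarging $\Lambda$, so $\sG_0$ contains purely singular measures. The bound involving $b$ is that of \cite{CD2,SS}, and it is trivial when $\mu$ is even and $b=0$.

To measure continuity in $x$, we define for $\gamma\in[0,1)$
\begin{equation}\label{eq:dist}
\|A-A'\|_\gamma=\sup r^\sigma|A\phi(0)-A'\phi(0)|.
\end{equation}
The supremum is over $r\in(0,1]$ and Borel functions $\phi$, of class $C^2$ in $B_r$, with
\[
\|\phi\|_{L^\infty(\R^n)}+r^\gamma[\phi]_{C^\gamma(\R^n)}+r^2\|\nabla^2\phi\|_{L^\infty(B_r)}\le1 .
\]
For $\gamma=0$ the middle term is omitted, and $C^0$ always stands for bounded Borel functions with the supremum norm. Thus $\|\cdot\|_0$ is a total variation distance. For $\gamma>0$ it is a weaker distance of Kantorovich type, modelled on \cite{FR}.

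Since the coefficients are only measurable in $t$, we define solutions by comparison, in the spirit of \cite{I}. A bounded Borel function $\phi$ on $\R^n\times I$ is called \emph{regular in $U$} if
\[
\phi(x,t)=\phi(x,t_0)+\int_{t_0}^t\phi_t(x,s)\,\ud s\quad\text{in }U\times I,
\]
where $\phi(\cdot,t_0)$ and $\phi_t(\cdot,s)$ are smooth in $U$, with each derivative bounded uniformly in $s$. A bounded Borel function $u$ on $\R^n\times I$, continuous in $\Omega\times I$, is a \emph{solution} of $u_t-Lu=f$ in $\Omega\times I$ if the following holds, together with its counterpart with all inequalities reversed.
\begin{quote}
Let $B\Subset\Omega$ be a ball, let $[t_1,t_2]\subset I$, and let $\phi$ be regular in a neighborhood of $\overline B$. Suppose that $\phi_t-L\phi\ge f$ in $B$ for a.e.\ $t\in(t_1,t_2)$, and that $\phi\ge u$ on $(\R^n\times[t_1,t_2])\setminus(B\times(t_1,t_2])$. Then $\phi\ge u$ in $B\times(t_1,t_2]$.
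\end{quote}
Every bounded viscosity solution, and hence every bounded classical solution, is a solution in this sense; see Lemma \ref{lem:visc}.

Our main result is the following. Here $[s]$ is the integer part of $s$.

\begin{thm}\label{thm:main}
Let $\al\in(0,1)$, $\gamma\in[0,1)$, $\theta\in[0,1]$ and $\va_0>0$ satisfy
\begin{equation}\label{eq:exponents}
\al\le\theta+\gamma,\qquad \gamma+\va_0\le\sigma<2,\qquad \operatorname{dist}(\sigma+\al,\mathbb Z)\ge\va_0 .
\end{equation}
Suppose that there are operators $A_t\in\sG_\theta$ and numbers $f_0(t)$, Borel in $t$, such that in $Q_1$
\begin{equation}\label{eq:holder}
\begin{gathered}
\|L_{x,t}-A_t\|_\gamma\le\Lambda(|x|^\al+|t|^{\al/\sigma}),\\
|f(x,t)-f_0(t)|\le M_f(|x|^\al+|t|^{\al/\sigma}),\qquad |f(x,t)|\le M_f .
\end{gathered}
\end{equation}
Let $u$ be a solution of \eqref{eq:main} with
\[
M:=\sup_{-1<t\le0}\|u(\cdot,t)\|_{C^\gamma(\R^n)}+M_f<\infty .
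\]
Then there is a polynomial $P(x)$ of degree at most $[\sigma+\al]$, with $P(0)=0$ and coefficients bounded by $CM$, such that for all $(x,t)\in Q_1$
\begin{equation}\label{eq:conclusion}
\begin{aligned}
|u(x,t)-u(0,t)-P(x)|&\le CM\big(|x|+|t|^{1/\sigma}\big)^{\sigma+\al},\\
|u(0,t)-u(0,0)|&\le CM|t| .
\end{aligned}
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,\al,\gamma,\theta$ and $\va_0$.
\end{thm}

In particular, $C$ stays bounded as $\sigma\to2$. Theorem 1.1 of \cite{JX} is contained in the case $\gamma=0$, $\theta=1$, $A_t=L_{0,0}$, $f_0=f(0,0)$. Choosing instead $A_t=L_{0,t}$ and $f_0(t)=f(0,t)$, one needs no regularity in time. For bounded solutions it is enough to take $\theta=\al$, and this smoothness is asked only of $A_t$.

When $\al<\sigma$ and $u$ is globally $C^\al$ in $x$, one may take $\theta=0$. For example, if $\al\le\gamma<\min(1,\sigma)$, the theorem applies to
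\[
L_{x,t}=-\sum_{i=1}^n\big(-\pa^2_{v_i(x,t)}\big)^{\sigma/2},\qquad |v_i(x,t)-v_i(0,t)|\le C|x|^{\al/\gamma},
\]
for measurable unit vector fields $v_i$ with $|\det(v_1,\dots,v_n)(0,t)|\ge c>0$.

The conditions \eqref{eq:exponents} force $\al\le\theta+\gamma$ and $\al<\theta+\sigma$. Our second result shows that both are necessary, already for elliptic, translation invariant equations with even kernels comparable to $|y|^{-n-\sigma}$.

\begin{thm}\label{thm:sharp}
Let $n\ge1$, $\sigma\in(0,2)$, $\al\in(0,1)$, $\theta\in[0,1)$ and $0\le\gamma<\min(1,\sigma+\al)$. Suppose that
\[
\text{\rm(a)}\ \ \al\ge\theta+\sigma\qquad\text{or}\qquad\text{\rm(b)}\ \ \al>\theta+\gamma .
\]
Then there is an even kernel $K(y)=k(y)|y|^{-n-\sigma}$ with
\begin{equation}\label{eq:k}
\tfrac12\le k\le\tfrac32,\qquad |k(y+h)-k(y)|\le C(|h|/|y|)^\theta\quad\text{for }|h|\le|y|/2,
\end{equation}
and a continuous function $u\in C^\gamma(\R^n)$ that solves
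\[
-\,\mathrm{p.v.}\!\int(u(x+y)-u(x))K(y)\,\ud y=f(x)\quad\text{in }B_1
\]
with $f$ continuous and $|f(x)|\le C|x|^\al$, such that no polynomial $P$ satisfies $u(x)-P(x)=O(|x|^{\sigma+\al})$ as $x\to0$. In case {\rm(a)}, $u\in C^s(\R^n)$ for every $s<\sigma+\al$.
\end{thm}

Conversely, if neither (a) nor (b) holds and $\sigma+\al\notin\mathbb Z$, then Theorem \ref{thm:main} applies with $\max(\al-\theta,0)$ in place of $\gamma$. So the two theorems give the exact range of exponents.

Obstruction (b) comes from the exterior data, and for $\theta=\gamma=0$ it is due to Serra \cite{Se}. Obstruction (a) appears to be new, and it is specific to pointwise estimates. Indeed, for translation invariant elliptic equations the usual estimate, with $f\in C^\al(B_1)$ and $u\in C^\al(\R^n)$, needs neither smoothness of the kernel nor $\al<\sigma$; see \cite{DK,RS}. Its pointwise version is true when $\al<\sigma$ and false when $\al\ge\sigma$.

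Let us compare with other work. The pointwise estimates of \cite{JX2} concern concave elliptic equations with smooth kernels, and those of \cite{LW,GSX} concern the fractional Laplacian and $(\pa_t-\Delta)^s$. When the data are H\"older or Dini continuous at every point, rough kernels comparable to $|y|^{-n-\sigma}$ were treated by Serra \cite{Se}, Dong and Zhang \cite{DZ}, and Dong, Jin and Zhang \cite{DJZ}. The last paper includes linear equations that are measurable in time. For singular kernels, see \cite{RS,IS} and the whole space estimates in \cite{MP,HWW,LZ}.

The closest result for singular kernels is that of Fern\'andez-Real and Ros-Oton \cite{FR}. They prove elliptic Schauder estimates under the ellipticity conditions \eqref{eq:upper}--\eqref{eq:lower}, with Kantorovich continuity in $x$ at every point and with $\al\le\theta+\gamma$. These are \emph{a priori} estimates for $C^{\sigma+\al}$ solutions, and the authors remark that they expect them to hold for viscosity solutions. Corollary \ref{cor:interior} confirms this for bounded solutions when $\al<1$ and $\gamma<\min(1,\sigma)$, in the parabolic and non-symmetric setting. We do not treat the nonlinear equations of \cite{Se,DZ,DJZ} or the supercritical drifts of \cite{LZ}.

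The proof is an iteration in the manner of \cite{Ca,CS,JX}. As in \cite{Se,DZ}, we track a H\"older seminorm of the error at each scale, so that regularity of the solution can replace regularity of the kernel. The main difficulty is that no Krylov--Safonov estimate is known in the class $\sG$. Moreover, the solution is not known to be smooth, and our hypotheses at one point cannot make it so. We therefore prove a Cordes--Nirenberg estimate for merely continuous solutions (Theorem \ref{thm:CN}), by comparison with the evolution generated by $A_t$. Averaging along the same evolution then produces the approximating function, without compactness and without solving a Dirichlet problem.

Section \ref{sec:ti} deals with translation invariant equations. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the interior estimates in space-time are derived in Section \ref{sec:interior}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:sharp}. The Appendix contains the comparison and approximation lemmas. It relies only on Section \ref{sec:ti}.

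\section{Pointwise Schauder estimates}

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\al,\gamma,\theta,\va_0$. We set
\[
\va_1=\tfrac14\min(\va_0,1-\al,1-\gamma),\quad \beta=\gamma+\va_1,\quad\beta'=\gamma+2\va_1,\quad a=\al+\va_1,\quad m=[\sigma+\al].
\]
Then
\begin{equation}\label{eq:aux}
\gamma<\beta<\beta'\le\min(1,\sigma)-2\va_1,\qquad \al<a<1,\qquad a\le\theta+\beta .
\end{equation}
Moreover $[\sigma+a]=m$ and $\operatorname{dist}(\sigma+a,\mathbb Z)\ge\va_0/2$.

We fix a radial nonincreasing function $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. We write $\phi^r$ for the standard mollification of $\phi$ in $x$ at scale $r$, and $u(t)$ for $u(\cdot,t)$. Norms without a domain are taken over $\R^n$.

We let $\|A-A'\|_*$ be defined as in \eqref{eq:dist}, but with the supremum taken over those $\phi\in C^2(\R^n)$ that satisfy $\|\phi\|_\infty+r^2\|\nabla^2\phi\|_\infty\le1$. By interpolation, $\|\cdot\|_*\le C\|\cdot\|_\gamma$.

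Three elementary facts will be used throughout. First, moving the truncation in \eqref{eq:levy} from $B_1$ to $B_r$ and using \eqref{eq:upper}, we get
\begin{equation}\label{eq:basic}
|A\phi(x)|\le Cr^{-\sigma}\big(\|\phi\|_\infty+r^2\|\nabla^2\phi\|_{L^\infty(B_r(x))}\big)\quad\text{for }A\in\sU,\ 0<r\le1 .
\end{equation}
In particular $\|A\|_*\le C$. Second, for $r\le1$ the change of variables $(x,t)\mapsto(rx,r^\sigma t)$ replaces $A$ by the operator $\phi\mapsto r^\sigma A[\phi(\cdot/r)](r\,\cdot)$. This preserves $\sU$, $\sG$ and $\sG_\theta$, and does not increase $\|\cdot\|_\gamma$ or $\|\cdot\|_*$. Third, if $u$ is a solution and $h$ is regular in $U\subset\Omega$, then $u-h$ is a solution in $U$ with right-hand side $f-h_t+Lh$. This is immediate from the definition.

\subsection{Translation invariant equations}\label{sec:ti}

The goal of this section is the following estimate.

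\begin{prop}\label{prop:ti}
Let $A_t\in\sG_\theta$ and $0<R<1$. Let $W$ be regular in $\R^n$ for $-R^\sigma\le t\le0$, and suppose that for a.e.\ such $t$
\[
\|W(t)\|_{C^\beta}\le1,\qquad\|W_t(t)-A_tW(t)\|_{C^a(B_R)}\le1 .
\]
Then there is a polynomial $P$ of degree at most $m$, with $P(0)=0$, such that
\[
\sup_{-\delta^\sigma<t\le0}[W(t)-P]_{C^\beta(B_\delta)}\le C\delta^{\sigma+a-\beta}\quad\text{for all }0<\delta\le R/2,
\]
where $C$ depends only on $R$ and universal constants.
\end{prop}

We need three lemmas. In the first two, $\nu\in(0,1)$ is any exponent with $\sigma\ge\nu+\va$ for some $\va>0$, and constants depend only on $n,\lambda,\Lambda,\nu,\va$.

\begin{lem}\label{lem:moll}
Let $0<s\le1$, and suppose that $\|\phi\|_\infty\le1$, $[\phi]_{C^\nu}\le H$ and $\|\nabla^2\phi\|_\infty\le Hs^{\nu-2}$. Then for $A\in\sU$ and $A'\in\sU\cup\{0\}$,
\[
\|(A-A')\phi\|_\infty\le C\|A-A'\|_*\,(1+Hs^{\nu-\sigma}).
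\]
\end{lem}

\begin{proof}
Let $s_i=2^{-i}$, and choose $J$ with $s_{J+1}<s\le s_J$. Write
\[
\phi=\phi^{s_0}+\sum_{i=1}^J(\phi^{s_i}-\phi^{s_{i-1}})+(\phi-\phi^{s_J}).
\]
The first term is bounded in $C^2$. Each other term $\psi$ satisfies $\|\psi\|_\infty+r^2\|\nabla^2\psi\|_\infty\le CHr^\nu$, with $r=s_i$ or $r=s_J$ respectively. Apply the definition of $\|\cdot\|_*$ to each term and sum, using $\nu<\sigma$.
\end{proof}

Let $A_t=(b_t,\mu_t)\in\sG$ for $-1<t\le0$. For $s\le t$, the pair $(\int_s^tb_\tau\,\ud\tau,\int_s^t\mu_\tau\,\ud\tau)$ determines an infinitely divisible probability measure $p_{s,t}$ by the L\'evy--Khintchine formula \cite{Sa}. Set
\[
T_{s,t}\phi(x)=\int\phi(x+y)\,p_{s,t}(\ud y).
\]
These operators commute with translations and do not increase supremum or H\"older norms. For $\phi\in C_b^\infty$,
\[
T_{s,t}\phi=\phi+\int_s^tA_\tau T_{s,\tau}\phi\,\ud\tau=\phi+\int_s^tT_{\tau,t}A_\tau\phi\,\ud\tau .
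\]
This follows from the Fourier transform for Schwartz functions, and by approximation in general. Consequently Duhamel's formula holds for functions that are regular in $\R^n$. The first estimate below is a standard one; compare \cite{SSW}.

\begin{lem}\label{lem:T}
Let $s<t$ and $r=(t-s)^{1/\sigma}$. Then
\begin{gather}
\|\nabla^iT_{s,t}\phi\|_\infty\le C_ir^{-i}\|\phi\|_\infty\quad\text{for }i\ge1,\label{eq:T1}\\
\|\nabla T_{s,t}\phi\|_\infty\le Cr^{\nu-1}[\phi]_{C^\nu},\qquad
\|T_{s,t}\phi-\phi\|_\infty\le Cr^\nu\|\phi\|_{C^\nu}.\label{eq:T2}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{eq:T1} we may rescale to $t-s=1$. Then $\bar\mu=\int_s^t\mu_\tau\,\ud\tau$ satisfies \eqref{eq:lower} and the first bound in \eqref{eq:upper}. We have $p_{s,t}=p'*p''$, where $p''$ is a probability measure and $p'$ has characteristic function $e^{-\Psi}$, with
\[
\Psi(\xi)=\int_{B_1}(1-e^{\mathrm i\xi\cdot y}+\mathrm i\xi\cdot y)\,\bar\mu(\ud y).
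\]
For $|\xi|\ge1$,
\[
\operatorname{Re}\Psi(\xi)\ge\frac13\int_{B_{1/|\xi|}}(\xi\cdot y)^2\,\bar\mu(\ud y)\ge\frac\lambda3|\xi|^\sigma .
\]
Also $|\nabla^j\Psi(\xi)|\le C_j(1+|\xi|)$ for $j\ge1$. Hence $e^{-\Psi}$, and with it $p'$, is a Schwartz function with controlled seminorms. This gives \eqref{eq:T1}.

For \eqref{eq:T2}, write $\phi=\phi^r+(\phi-\phi^r)$. The first bound follows from \eqref{eq:T1} and $\|\nabla\phi^r\|_\infty\le Cr^{\nu-1}[\phi]_{C^\nu}$. The second follows from $\|A_\tau\phi^r\|_\infty\le Cr^{\nu-\sigma}\|\phi\|_{C^\nu}$, which holds by Lemma \ref{lem:moll}.
\end{proof}

The next lemma is the only place where \eqref{eq:theta} is used.

\begin{lem}\label{lem:tail}
Let $A\in\sG_\theta$, let $(\nu,p)$ be $(\beta,a)$ or $(\gamma,\al)$, and let $h\in C^\nu(\R^n)$.

{\rm(i)} Let $0<d\le1$. If $h$ vanishes in the $d$-neighborhood of a set $S$, then $Ah$ coincides on $S$ with
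\[
F(x)=\int h(x+y)\big(1-\chi(y/d)\big)\,\mu(\ud y),
\]
and $\|F\|_{C^p(\R^n)}\le C(d)\|h\|_{C^\nu}$.

{\rm(ii)} Let $0<r\le1$. If $h$ is a polynomial of degree at most $2$ in $B_r$, and $\|h\|_\infty+r^\nu[h]_{C^\nu}\le H$, then for every $A'\in\sU$
\begin{gather*}
\|Ah\|_{L^\infty(B_{r/4})}+r^p[Ah]_{C^p(B_{r/4})}\le CHr^{-\sigma},\\
\|(A'-A)h\|_{L^\infty(B_{r/2})}\le C\|A'-A\|_\gamma\,Hr^{-\sigma}.
\end{gather*}
\end{lem}

\begin{proof}
(i) It is clear that $Ah=F$ on $S$. The measure $\tilde\mu=(1-\chi(\cdot/d))\mu$ has mass at most $C(d)$. By \eqref{eq:theta} with $r=d/4$, the total variation of $\tilde\mu(\cdot-z)-\tilde\mu$ is at most $C(d)|z|^\theta$. Now
\[
F(x+2z)-2F(x+z)+F(x)=\int\big(h(x+y+z)-h(x+y)\big)\big(\tilde\mu(\cdot-z)-\tilde\mu\big)(\ud y).
\]
For $|z|\le1$ this is bounded by $C(d)\|h\|_{C^\nu}|z|^{\nu+\theta}\le C(d)\|h\|_{C^\nu}|z|^p$. Since $F$ is bounded and $0<p<1$, this bound on second differences gives the $C^p$ bound.

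(ii) Rescale to $r=1$. The coefficients of the polynomial are at most $CH$. Thus $\|\chi h\|_{C^3}\le CH$, and $\|A(\chi h)\|_{C^1}\le CH$ by \eqref{eq:basic}. Applying (i) to $(1-\chi)h$ with $S=B_{1/4}$ gives the first estimate. The second follows from \eqref{eq:dist}, because $\nu\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ti}]
Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks, and let $\|v\|_{\cC^s}=\sup_j2^{js}\|\Delta_jv\|_\infty$. We use Bernstein's inequalities and two other standard facts \cite{Tr}. For noninteger $s>0$ we have $\cC^s=C^s$, with constants uniform for bounded $s$ away from the integers. For $|s|\le3$ we have $\|\zeta v\|_{\cC^s}\le C\|\zeta\|_{C^4}\|v\|_{\cC^s}$.

\medskip\noindent\emph{Step 1}: Estimates in the whole space.

For $j\ge1$, Bernstein's inequality and \eqref{eq:T1} with $i=4$ give
\[
\|T_{\tau,t}\Delta_jv\|_\infty\le C\big(1+2^{j\sigma}(t-\tau)\big)^{-2}\|\Delta_jv\|_\infty .
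\]
Also $\|A_t\Delta_jv\|_\infty\le C2^{j\sigma}\|\Delta_jv\|_\infty$ for $j\ge0$, by \eqref{eq:basic}. Suppose that $V$ is regular in $\R^n$, vanishes at $t=-R^\sigma$, and satisfies $V_t-A_tV=G$. Duhamel's formula then yields
\begin{equation}\label{eq:global}
\sup_t\|V(t)\|_{\cC^{s+\sigma}}+\operatorname*{ess\,sup}_t\|V_t(t)\|_{\cC^s}\le C\operatorname*{ess\,sup}_t\|G(t)\|_{\cC^s}.
\end{equation}

Next let $q=\min(1,2\sigma/3)$. Then $\int\min(1,|y|)^{1+q}\mu_t(\ud y)\le C$. For $q=1$ this is \eqref{eq:upper}. Otherwise $1+q-\sigma\ge1/2$, and it follows by summing over dyadic annuli. With $\delta_yv=v(\cdot+y)-v$, we have
\[
[A_t,\zeta]v=v\,A_t\zeta+\int\delta_y\zeta\,\delta_yv\,\mu_t(\ud y),\qquad
\|\delta_yv\|_{\cC^s}\le C\min(1,|y|)^q\|v\|_{\cC^{s+q}}.
\]
Hence, for a smooth cutoff $\zeta$ and $|s|\le2$,
\begin{equation}\label{eq:comm}
\|[A_t,\zeta]v\|_{\cC^s}\le C(\zeta)\|v\|_{\cC^{s+q}} .
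\end{equation}

\medskip\noindent\emph{Step 2}: Localization.

Fix an integer $J\ge9/\va_0$ and set $R_l=R(1-l/(4J+4))$. For $0\le i\le J$, let $\zeta_i(x,t)$ be a smooth cutoff supported in $Q_{R_{2i}}$ and equal to $1$ on $Q_{R_{2i+1}}$. The functions $V_i=\zeta_iW$ satisfy
\[
(\pa_t-A_t)V_{i+1}=\zeta_{i+1}(W_t-A_tW)+\zeta_{i+1}A_t(W-V_i)+(\pa_t\zeta_{i+1})V_i-[A_t,\zeta_{i+1}]V_i .
\]
The first two terms on the right are bounded in $C^a$, by hypothesis and by Lemma \ref{lem:tail}(i).

Set $s_0=0$ and $s_{i+1}=\min(\sigma+a,s_i+\sigma/3)$. Suppose that $V_i$ is bounded in $\cC^{s_i}$, which is true for $i=0$. Since $s_{i+1}-\sigma+q\le s_i$, estimate \eqref{eq:comm} shows that the right-hand side is bounded in $\cC^{s_{i+1}-\sigma}$. By \eqref{eq:global}, $V_{i+1}$ is bounded in $\cC^{s_{i+1}}$. As $s_J=\sigma+a$, the function $V=V_J$ satisfies
\[
\|V(t)\|_{C^{\sigma+a}}\le C\ \text{ for all }t,\qquad\|V_t(t)\|_{C^a}\le C\ \text{ for a.e. }t,\qquad V=W\ \text{ in }Q_{R/2}.
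\]

\medskip\noindent\emph{Step 3}: Taylor expansion.

Let $P$ be the Taylor polynomial of degree $m$ of $V(\cdot,0)-V(0,0)$ at the origin. In $Q_\delta$,
\[
|V(x,t)-V(0,t)-P(x)|\le C|x|^{\sigma+a}+\int_t^0|V_t(x,s)-V_t(0,s)|\,\ud s\le C\delta^{\sigma+a}.
\]
Moreover $[\nabla^m(V(t)-P)]_{C^{\sigma+a-m}}\le C$. Interpolating between these two bounds on $B_\delta$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We use Theorem \ref{thm:CN} and Lemma \ref{lem:appr} from the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $M\le1$. Let $\rho_j=2^{-j}$ and $I_j=(-\rho_j^\sigma,0]$. We claim that there are universal constants $k_0$ and $N$, and polynomials $P_j$, $j\ge k_0$, of degree at most $m$, with $P_j(0)=0$ and $P_{k_0}=0$, such that
\begin{equation}\label{eq:claim}
\sup_{t\in I_j}\,[u(t)-P_j]_{C^\beta(B_{\rho_j})}\le N\rho_j^{\sigma+\al-\beta}.
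\end{equation}

The claim gives the first estimate in \eqref{eq:conclusion}. Indeed, it implies
\[
|u(x,t)-u(0,t)-P_j(x)|\le N\rho_j^{\sigma+\al}\quad\text{in }Q_{\rho_j}.
\]
So the coefficients of order $i$ of $P_{j+1}-P_j$ are at most $CN\rho_j^{\sigma+\al-i}$. Since $\sigma+\al-m\ge\va_0$, the $P_j$ converge to a polynomial $P$ with bounded coefficients, and $|P-P_j|\le CN\rho_j^{\sigma+\al}$ in $B_{\rho_j}$. This proves the estimate in $Q_{\rho_{k_0}}$. In the rest of $Q_1$ it follows from the boundedness of $u$.

We prove the claim by induction, in three steps. The constants $\delta=2^{-l}$, $k_0$ and $N$ will be chosen in this order. Until then, $C$ denotes universal constants independent of all three.

\medskip\noindent\emph{Step 1}: The first scales.

If $k_0$ is large, then $\|L_{x,t}-A_t\|_*\le C\rho_{k_0}^\al$ is so small in $Q_{2\rho_{k_0}}$ that Theorem \ref{thm:CN} applies there with $\nu=\beta$, after rescaling. Thus $[u(t)]_{C^\beta(B_{\rho_{k_0}})}\le C(k_0)$ for $t\in I_{k_0}$. Hence \eqref{eq:claim} holds with $P_j=0$ for $k_0\le j\le k_0+l+2$, provided $N\ge C(k_0,l)$.

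\medskip\noindent\emph{Step 2}: The equation at scale $\rho_k$.

Let $k\ge k_0$, and suppose that \eqref{eq:claim} holds for $k_0\le j\le k+l+2$. Put $r=\rho_k/8$. For $t\in I_k$ and $k_0\le j\le k$, define
\[
v_j(x,t)=\chi(x/\rho_j)\big(u(x,t)-u(0,t)-P_j(x)\big).
\]
By \eqref{eq:claim},
\begin{equation}\label{eq:vj}
\|v_j(t)\|_\infty+\rho_j^\beta[v_j(t)]_{C^\beta}\le CN\rho_j^{\sigma+\al}.
\end{equation}
Define also
\[
h_j=v_j-v_{j+1}\quad(k_0\le j<k),\qquad h_*=\big(1-\chi(x/\rho_{k_0})\big)\big(u-u(0,t)\big).
\]
In $B_{\rho_j/4}$, the function $h_j$ equals the time independent polynomial $P_{j+1}-P_j$. The function $h_*$ vanishes in $B_{\rho_{k_0}/2}$, and $\|h_*(t)\|_{C^\gamma}\le C(k_0)$. All of them are therefore regular in $B_r$, with zero time derivative there. It follows that
\[
z:=u-h_*-\sum_{j=k_0}^{k-1}h_j=v_k+u(0,t)
\]
solves
\[
z_t-Lz=f+Lh_*+\sum_jLh_j=c(t)+g+e\quad\text{in }Q_r,
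\]
where
\begin{align*}
c(t)&=f_0(t)+A_th_*(0,t)+\sum_jA_th_j(0,t),\\
g(x,t)&=\sum_j\big(A_th_j(x,t)-A_th_j(0,t)\big),\\
e(x,t)&=f(x,t)-f_0(t)+A_th_*(x,t)-A_th_*(0,t)+(L-A_t)\Big(h_*+\sum_jh_j\Big)(x,t).
\end{align*}

We apply Lemma \ref{lem:tail}(ii) to $h_j$ with $(\nu,p)=(\beta,a)$ and radius $\rho_j/4$. Since $r\le\rho_j/16$, we obtain from \eqref{eq:vj} and \eqref{eq:holder} that in $Q_r$
\[
|A_th_j|\le CN\rho_j^\al,\qquad[A_th_j]_{C^a(B_r)}\le CN\rho_j^{\al-a},\qquad|(L-A_t)h_j|\le CN\rho_j^\al r^\al .
\]
The same lemma, applied to $h_*$ with $(\nu,p)=(\gamma,\al)$ and radius $\rho_{k_0}/2$, gives
\[
\|A_th_*\|_{C^\al(B_r)}\le C(k_0),\qquad|(L-A_t)h_*|\le C(k_0)r^\al .
\]
We sum over $j$, using $a>\al>0$, and find that in $Q_r$
\begin{equation}\label{eq:cge}
|c|\le C(k_0)+CN,\qquad[g(t)]_{C^a(B_r)}\le CNr^{\al-a},\qquad|e|\le\big(C(k_0)+CN\rho_{k_0}^\al\big)r^\al .
\end{equation}

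\medskip\noindent\emph{Step 3}: The next polynomial.

For $x\in\R^n$ and $-1<t\le0$, let
\[
w(x,t)=\frac1{C_1Nr^{\sigma+\al}}\Big(z(rx,r^\sigma t)-u(0,0)+\int_{r^\sigma t}^0c(s)\,\ud s\Big).
\]
Then $w(0,0)=0$. By \eqref{eq:vj} and \eqref{eq:cge}, we can fix a universal $C_1\ge1$, independent of $\delta$, $k_0$ and $N$, so that
\[
|w(x,t)-w(y,t)|\le\min(1,|x-y|^\beta)
\]
and $w$ solves $w_t-\tilde Lw=\tilde g+\tilde e$ in $Q_1$ with
\[
\|\tilde g(t)\|_{C^a(B_1)}\le1,\qquad|\tilde e|\le\frac{C(k_0)}N+C\rho_{k_0}^\al,\qquad\|\tilde L_{x,t}-\tilde A_t\|_\gamma\le2\Lambda\rho_{k_0}^\al .
\]
Here $\tilde L$ and $\tilde A_t$ are the rescaled operators.

Let $C_0$ be the constant of Lemma \ref{lem:appr}. Choose $\delta=2^{-l}\le2^{-7}$ so that $C_0C_1\delta^{a-\al}\le1$, and let $\eta=\eta(\delta)$ be given by that lemma. Then choose $k_0$, and finally $N$, so large that Step 1 applies and the last two quantities displayed above are at most $\eta$. None of these choices depends on $k$.

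Lemma \ref{lem:appr} provides a polynomial $\tilde P$, and we set
\[
P_{k+l+3}(x)=P_k(x)+C_1Nr^{\sigma+\al}\tilde P(x/r).
\]
Note that $z=u-P_k$ in $Q_r$ and that $\delta r=\rho_{k+l+3}$. Therefore, for $t\in I_{k+l+3}$,
\[
[u(t)-P_{k+l+3}]_{C^\beta(B_{\delta r})}\le C_0C_1Nr^{\sigma+\al-\beta}\delta^{\sigma+a-\beta}\le N(\delta r)^{\sigma+\al-\beta}.
\]
This closes the induction and proves the claim.

Lemma \ref{lem:appr} also gives $|w|\le C_0$. Together with the bound on $c$ in \eqref{eq:cge}, this shows that $|u(0,t)-u(0,0)|\le Cr^\sigma$ for $-r^\sigma<t\le0$, now with a universal $C$. Since $r=2^{-k-3}$ with $k\ge k_0$ arbitrary, the second estimate in \eqref{eq:conclusion} follows.
\end{proof}

Time independent solutions are allowed in Theorem \ref{thm:main}, so it contains the corresponding pointwise estimate for elliptic equations.

\subsection{Interior estimates in space-time}\label{sec:interior}

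When the hypotheses hold at every point, we obtain the following interior estimates.

\begin{cor}\label{cor:interior}
Assume \eqref{eq:exponents}. Suppose that for all $x,y\in B_1$ and $t\in(-1,0]$,
\[
L_{x,t}\in\sG_\theta,\qquad\|L_{x,t}-L_{y,t}\|_\gamma\le\Lambda|x-y|^\al,\qquad\|f(t)\|_{C^\al(B_1)}\le M_f .
\]
Let $u$ and $M$ be as in Theorem \ref{thm:main}. Then for $(x,t),(x,s)\in Q_{1/2}$ and $1\le i\le[\sigma+\al]$,
\begin{gather*}
\|u(t)\|_{C^{\sigma+\al}(B_{1/2})}\le CM,\qquad|u(x,t)-u(x,s)|\le CM|t-s|,\\
|\nabla^iu(x,t)-\nabla^iu(x,s)|\le CM|t-s|^{(\sigma+\al-i)/\sigma},
\end{gather*}
where $C$ is universal.
\end{cor}

\begin{proof}
There is a universal $r_0>0$ such that $(x_0,t_0)+Q_{r_0}\subset Q_1$ for all $(x_0,t_0)\in Q_{3/4}$. Apply Theorem \ref{thm:main} in these cylinders, with $A_t=L_{x_0,t}$ and $f_0(t)=f(x_0,t)$. This gives the Lipschitz bound in time, and polynomials $P_{x_0,t_0}$. Campanato's characterization of H\"older spaces gives the first estimate, and shows that $\nabla^iu(x_0,t_0)=\nabla^iP_{x_0,t_0}(0)$.

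Now let $s<t$ with $r=(t-s)^{1/\sigma}<r_0$. Comparing the expansions at $(x,t)$ and $(x,s)$ on the time slice $s$, we get $|P_{x,t}-P_{x,s}|\le CMr^{\sigma+\al}$ in $B_r$. This gives the last estimate. For $r\ge r_0$ it follows from the first one.
\end{proof}

In \cite{JX}, the estimate in time for $\nabla^2u$ is obtained for $C^3$ kernels. Here $\sigma+\al>2$ forces $\sigma>1$, so no smoothness of the kernel is needed if $u$ is globally $C^\al$ in $x$.

Finally, for even kernels, the continuity assumption of \cite[Theorem 1.3]{FR} implies ours when $\gamma<\sigma$, with a constant that may depend on $\sigma$. To see this, apply it on each dyadic annulus to the even part of $\phi-\phi(0)$, and sum.

\section{Sharpness of the exponents}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Both cases use the same construction. Let $K=k(y)|y|^{-n-\sigma}$ be even with $\frac12\le k\le\frac32$, and let $L$ be the corresponding operator. Let $r_j\to0$, and let $H_j\in C_c^\infty(\R^n\setminus\{0\})$ be real and even. Put
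\[
\psi_j=\int\big(1-\cos(y_1/r_j)\big)K(y)\,\ud y,\qquad
G_j(x)=\mathrm{p.v.}\!\int\big(H_j(x+y)e^{\mathrm iy_1/r_j}-H_j(x)\big)K(y)\,\ud y .
\]
Then $\psi_j\asymp r_j^{-\sigma}$, and $G_j(0)=\int H_j(y)\cos(y_1/r_j)K(y)\,\ud y$ is real. Define
\[
\kappa_j=G_j(0)/\psi_j,\qquad U_j(x)=(H_j(x)+\kappa_j)\cos(x_1/r_j),\qquad u=\sum_{j\ge j_0}j^{-2}U_j .
\]
By the choice of $\kappa_j$,
\[
LU_j(x)=\operatorname{Re}\big[e^{\mathrm ix_1/r_j}\big(G_j(x)-G_j(0)\big)\big].
\]
We shall arrange that \eqref{eq:k} holds and that, for $j\ge j_0$,
\begin{enumerate}
\item[(1)] $\|U_j\|_{C^\gamma}\le C$ and $|G_j(x)-G_j(0)|\le C|x|^\al$ in $B_1$;
\item[(2)] $\kappa_j>0$, and $j^{-2}\kappa_jr_j^{-\sigma-\al}\to\infty$;
\item[(3)] every $H_i$ with $i\ge j_0$ vanishes at $\pm\pi r_je_1$ and $\pm2\pi r_je_1$.
\end{enumerate}

By (1), the series for $u$ converges in $C^\gamma(\R^n)$, and the series $f=-\sum j^{-2}LU_j$ converges uniformly in $B_1$, with $|f|\le C|x|^\al$. Being a uniform limit of smooth solutions, $u$ solves $-Lu=f$ in $B_1$, both in our sense and in the viscosity sense. For $h=\pi r_je_1$, properties (2) and (3) give
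\[
u(2h)-4u(h)+6u(0)-4u(-h)+u(-2h)=\sum_{i\ge j_0}i^{-2}\kappa_i\big(2-2\cos(\pi r_j/r_i)\big)^2\ge16j^{-2}\kappa_j .
\]
If $u-P=O(|x|^{\sigma+\al})$ for a polynomial $P$, the left side would be $O(r_j^{\sigma+\al})$, since $\sigma+\al<4$. This contradicts (2). It remains to choose $k$, $r_j$ and $H_j$.

\medskip\noindent\emph{Case} (a). Condition \eqref{eq:k} becomes stronger as $\theta$ increases, so we may assume $\theta=\al-\sigma$. Note that $\sigma<1$. For $j\ge2$ let
\[
r_j=e^{-j^5},\qquad R_j=e^{j^3},\qquad\zeta_j(x)=\chi\Big(\frac x{R_jr_j}\Big)-\chi\Big(\frac x{16r_j}\Big).
\]
Then $0\le\zeta_j\le1$ and $|\nabla^i\zeta_j|\le C_i|x|^{-i}$. The function $\zeta_j$ is supported in $\{8r_j\le|x|\le R_jr_j\}$, and equals $1$ on $\{16r_j\le|x|\le R_jr_j/2\}$. Since $R_jr_j\le r_{j-1}$, these supports are disjoint. Set
\[
H_j(x)=r_j^\sigma|x|^\al\zeta_j(x),\qquad k(y)=1+\frac12\sum_{j\ge2}\Big(\frac{r_j}{|y|}\Big)^\theta\zeta_j(y)\cos(y_1/r_j).
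\]
Property (3) is clear. For $|h|\le|y|/2$, at most two terms contribute to $k(y+h)-k(y)$. Each of them is at most
\[
C(r_j/|y|)^\theta\min(1,|h|/r_j)\le C(|h|/|y|)^\theta .
\]
So \eqref{eq:k} holds.

We have $[H_j]_{C^\al}\le Cr_j^\sigma$ and $[\nabla H_j]_{C^\al}\le Cr_j^{\sigma-1}$. Hence
\[
\big[H_j(\cdot+y)e^{\mathrm iy_1/r_j}-H_j\big]_{C^\al}\le Cr_j^\sigma\min(1,|y|/r_j).
\]
Integrating against $K$ and using $\sigma<1$, we get $[G_j]_{C^\al}\le C$. Next, with $\tilde\zeta_j(z)=\zeta_j(r_jz)$,
\[
r_j^{-\al}G_j(0)=\int\tilde\zeta_j|z|^{\theta-n}\cos z_1\,\ud z+\frac14\int\tilde\zeta_j^2|z|^{-n}\cos2z_1\,\ud z+\frac14\int\tilde\zeta_j^2|z|^{-n}\,\ud z .
\]
One integration by parts shows that the first two integrals are bounded uniformly in $j$, because $\theta<1$. The third is comparable to $\log R_j=j^3$. So $\kappa_j\asymp j^3r_j^{\sigma+\al}$ for $j\ge j_0$ with $j_0$ large, and (2) holds.

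Finally, $\|\nabla^iU_j\|_\infty\le CR_jr_j^{\sigma+\al-i}$ for $i=0,1,2$. Thus $\|U_j\|_{C^s}\le CR_jr_j^{\sigma+\al-s}$, which is bounded in $j$ for each $s<\sigma+\al$. This completes (1) and shows that $u\in C^s(\R^n)$.

\medskip\noindent\emph{Case} (b). Let $r_j=2^{-j}$. Fix a nonzero radial $\zeta\in C_c^\infty(B_4\setminus\overline{B_3})$ with $0\le\zeta\le1$, and set
\[
H_j=r_j^\gamma\zeta,\qquad k(y)=1+\frac12\zeta(y)\sum_{j\ge2}j^{-2}r_j^\theta\cos(y_1/r_j).
\]
Property (3) holds for $j\ge2$, and \eqref{eq:k} follows from $r_j^\theta\min(1,|h|/r_j)\le|h|^\theta$. For $x\in B_1$,
\[
G_j(x)=r_j^\gamma\int\zeta(x+y)e^{\mathrm iy_1/r_j}K(y)\,\ud y,
\]
so $|\nabla G_j|\le C$ there. Expand the products of cosines in $G_j(0)$. Exactly one term does not oscillate, and all others have frequency at least $1/(2r_j)$. Integrating by parts once, we get
\[
G_j(0)=r_j^\gamma\Big(\frac14j^{-2}r_j^\theta\int\zeta^2|y|^{-n-\sigma}\,\ud y+O(r_j)\Big).
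\]
Hence $\kappa_j\asymp j^{-2}r_j^{\sigma+\theta+\gamma}$ for $j\ge j_0$ with $j_0$ large. This gives $\|U_j\|_{C^\gamma}\le C$, and it gives (2) because $\theta+\gamma<\al$.
\end{proof}

\appendix

\section{Comparison and approximation lemmas}

We first check that our solutions include the usual ones. Recall from \cite{CD1} the condition defining a viscosity subsolution. Whenever a smooth function touches $u$ from above at $(x_0,t_0)$ in a cylinder $B_r(x_0)\times(t_0-r,t_0]$, the function $v$ equal to it in the cylinder and to $u$ elsewhere must satisfy $v_t-Lv\le f$ at $(x_0,t_0)$. Supersolutions are defined symmetrically.

\begin{lem}\label{lem:visc}
A bounded viscosity solution of \eqref{eq:main} is a solution in the sense of the Introduction.
\end{lem}

\begin{proof}
Let $\phi$, $B$, $t_1$, $t_2$ be as in the definition. The function $\omega(t)=\max_{\overline B}(u-\phi)(\cdot,t)$ is continuous, and $\omega(t_1)\le0$. It suffices to show that $\omega$ is nonincreasing on every interval where it is positive.

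Let $\omega(t_0)>0$. The maximum is then attained at some $x_0\in B$, and $u(t_0)\le\phi(t_0)+\omega(t_0)$ in $\R^n$. Let $D$ be the lower left derivative of $\phi(x_0,\cdot)$ at $t_0$. Suppose that $p\in\R$ satisfies
\begin{equation}\label{eq:p}
\omega(t)\le\omega(t_0)+p(t-t_0)\quad\text{for $t<t_0$ close to }t_0 .
\end{equation}
Since $\nabla\phi$ is Lipschitz in $t$, for every $\epsilon>0$ the function
\[
\phi(x,t_0)+\omega(t_0)+(p+D-\epsilon)(t-t_0)
\]
touches $u$ from above at $(x_0,t_0)$ in a small cylinder. The viscosity inequality gives
\[
p\le(L\phi+f)(x_0,t_0)-D .
\]
The right side is always bounded by a constant $C_*$. It is nonpositive for a.e.\ $t_0$. Indeed, $\phi_t$ is uniformly Lipschitz in $x$, so almost every time is a Lebesgue point of $\phi_t(x,\cdot)$ for all $x\in B$ at once.

Now consider an interval where $\omega>0$. There $\omega(t)-C_*t$ is nonincreasing, since otherwise a maximum point of $\omega(t)-pt$ on a subinterval would satisfy \eqref{eq:p} with some $p>C_*$. So $\omega$ is differentiable a.e., and $\omega(s_2)-\omega(s_1)\le\int_{s_1}^{s_2}\omega'$ for $s_1<s_2$. At a point of differentiability, \eqref{eq:p} holds for every $p<\omega'(t_0)$. Hence $\omega'\le0$ a.e., as required. The reverse comparison is proved in the same way.
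\end{proof}

From now on, we use the definition of solution only through the next lemma. Its constant depends only on $n$ and $\Lambda$.

\begin{lem}\label{lem:comp}
Let $u$ solve $u_t-Lu=f$ in $\Omega\times I$. Let $B_d(x_0)\Subset\Omega$ with $d\le1$, let $[t_1,t_2]\subset I$, and let $\phi$ be regular in $\R^n$. Suppose that
\begin{align*}
|\phi_t-L\phi-f|&\le E&&\text{in $B_d(x_0)$ for a.e. }t\in(t_1,t_2),\\
|u-\phi|&\le\epsilon&&\text{on }B_d(x_0)\times\{t_1\},\\
|u-\phi|&\le K&&\text{on }\R^n\times[t_1,t_2].
\end{align*}
Then
\[
|u-\phi|\le\epsilon+(t_2-t_1)(E+CKd^{-\sigma})\quad\text{in }B_{d/2}(x_0)\times[t_1,t_2].
\]
\end{lem}

\begin{proof}
By \eqref{eq:basic}, we may compare $u$ with
\[
\phi\pm\Big(\epsilon+K\Big(1-\chi\Big(\frac{x-x_0}d\Big)\Big)+(t-t_1)(E+CKd^{-\sigma})\Big).\qedhere
\]
\end{proof}

The following Cordes--Nirenberg estimate was proved for symmetric elliptic equations in \cite[Theorem 1.1]{FR}, as an \emph{a priori} estimate and by a blow-up argument. To reach continuous solutions, we allow an additive error in the H\"older condition, a device related to the method of Ishii and Lions \cite{IL}. The point is that comparison does not amplify this error.

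\begin{thm}\label{thm:CN}
Let $0<\nu<1$, $\va>0$ and $\nu+\va\le\sigma<2$. There are positive constants $\eta_0$ and $C$, depending only on $n,\lambda,\Lambda,\nu,\va$, with the following property. If $A_t\in\sG$, $\|L_{x,t}-A_t\|_*\le\eta_0$ in $Q_1$, and $u$ solves \eqref{eq:main}, then for $(x,t),(y,s)\in Q_{1/2}$
\[
|u(x,t)-u(y,s)|\le C\Big(\sup_{\R^n\times(-1,0]}|u|+\sup_{Q_1}|f|\Big)\big(|x-y|+|t-s|^{1/\sigma}\big)^\nu .
\]
\end{thm}

\begin{proof}
We may assume $|u|\le1$ and $|f|\le1$. Let $R=7/8$, and for $(x,t)\in Q_R$ let
\[
d(x,t)=\min\big(R-|x|,\,(R^\sigma+t)^{1/\sigma}\big).
\]
For $\epsilon>0$, let $N_\epsilon\ge0$ be the least constant such that
\begin{equation}\label{eq:Neps}
|u(x,t)-u(y,t)|\le2\epsilon+N_\epsilon\Big(\frac{|x-y|}{d(x,t)}\Big)^\nu\quad\text{for all }(x,t)\in Q_R,\ y\in\R^n .
\end{equation}
It is finite because $u$ is bounded, and uniformly continuous in $Q_R$. We shall bound it independently of $\epsilon$.

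Let $\delta,\ell\in(0,1/2)$ be chosen below, and let $c_0=\min(1/4,2^{-1/\va})$. Fix $(x_0,t_0)\in Q_R$ and $y_0\ne x_0$, and put
\[
d=d(x_0,t_0),\qquad h=|x_0-y_0|,\qquad r=h/\delta .
\]
If $r>c_0d$, then
\begin{equation}\label{eq:far}
|u(x_0,t_0)-u(y_0,t_0)|\le2\le C\delta^{-\nu}(h/d)^\nu .
\end{equation}

Suppose now that $r\le c_0d$, and let $t_1=t_0-r^\sigma$. For $x\in B:=B_{d/2}(x_0)$ we have $d(x,t_1)\ge c_0d$. Put $H=N_\epsilon(c_0d)^{-\nu}$, and let $g$ be the truncation to $[-1,1]$ of
\[
x\longmapsto\epsilon+\inf_{y\in B}\big(u(y,t_1)+H|x-y|^\nu\big).
\]
Then $[g]_{C^\nu}\le H$, and \eqref{eq:Neps} gives $|g-u(t_1)|\le\epsilon$ in $B$.

Let $\phi(t)=T_{t_1,t}\,g^{\ell r}$. Then $|\phi|\le1$, and $|u-\phi|\le\epsilon+H(\ell r)^\nu$ on $B\times\{t_1\}$. Since $\phi_t=A_t\phi$, Lemma \ref{lem:moll} gives
\[
|\phi_t-L\phi-f|\le1+C\eta_0\big(1+H(\ell r)^{\nu-\sigma}\big).
\]
We may assume $\eta_0\le1$. By Lemma \ref{lem:comp} with $K=2$,
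\[
|u-\phi|\le\epsilon+CHr^\nu(\ell^\nu+\eta_0\ell^{-2})+C(r/d)^\sigma\quad\text{on }B_{d/4}(x_0)\times\{t_0\}.
\]
This ball contains $y_0$. Also $|\phi(x_0,t_0)-\phi(y_0,t_0)|\le CHr^{\nu-1}h$ by \eqref{eq:T2}. As $(r/d)^\sigma\le(r/d)^\nu$, we obtain
\[
|u(x_0,t_0)-u(y_0,t_0)|\le2\epsilon+\Big[CN_\epsilon\big(\delta^{1-\nu}+\delta^{-\nu}\ell^\nu+\delta^{-\nu}\ell^{-2}\eta_0\big)+C\delta^{-\nu}\Big]\Big(\frac hd\Big)^\nu .
\]
Choose $\delta$, then $\ell$, then $\eta_0$, so that the coefficient of $N_\epsilon$ is at most $1/2$. Together with \eqref{eq:far} and the minimality of $N_\epsilon$, this yields $N_\epsilon\le N_\epsilon/2+C$. Letting $\epsilon\to0$, we conclude that $[u(t)]_{C^\nu(B_{3/4})}\le C$ for $-(3/4)^\sigma<t\le0$.

For the estimate in time, let $(x_0,t_1),(x_0,t_2)\in Q_{1/2}$ with $r^\sigma=t_2-t_1>0$. Extend the restriction of $u(t_1)$ to $B_{3/4}$ to a function $g$ with $\|g\|_{C^\nu}\le C$. By Lemma \ref{lem:moll}, $|Lg^r|\le Cr^{\nu-\sigma}$. Lemma \ref{lem:comp} in $B_{1/4}(x_0)$, with $\phi=g^r$, now gives $|u(x_0,t_2)-u(x_0,t_1)|\le Cr^\nu$.
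\end{proof}

We finish with the approximation lemma used in Section \ref{sec:proof}. The exponents are those of \eqref{eq:aux}.

\begin{lem}\label{lem:appr}
There is a universal constant $C_0$, and for each $\delta\in(0,2^{-7}]$ there is $\eta>0$ depending only on $\delta$ and universal constants, such that the following holds. Let $A_t\in\sG_\theta$, and let $w$ solve $w_t-Lw=g+e$ in $Q_1$, where
\[
\|L_{x,t}-A_t\|_\gamma\le\eta,\qquad\|g(t)\|_{C^a(B_1)}\le1,\qquad|e|\le\eta .
\]
Suppose that $w(0,0)=0$, and that $|w(x,t)-w(y,t)|\le\min(1,|x-y|^\beta)$ for all $x,y\in\R^n$ and $t\in(-1,0]$. Then $|w|\le C_0$, and there is a polynomial $P$ of degree at most $m$, with $P(0)=0$, such that
\[
\sup_{-\delta^\sigma<t\le0}[w(t)-P]_{C^\beta(B_\delta)}\le C_0\delta^{\sigma+a-\beta}.
\]
\end{lem}

\begin{proof}
All constants $C$ below are universal, and in particular independent of $\delta$.

\medskip\noindent\emph{Step 1}: Boundedness and cutoff.

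For $-1<t_1<t_2\le0$, let $K$ be the supremum of $|w-w(0,t_1)|$ over $\R^n\times[t_1,t_2]$. Apply Lemma \ref{lem:comp} in $B_{1/2}$ with $\phi\equiv w(0,t_1)$. Since $|w(x,t)-w(0,t)|\le1$, we get
\[
K\le2+C(t_2-t_1)(1+K).
\]
Thus $K\le C$ when $t_2-t_1$ is universally small, and by iteration $|w|\le C$.

For small $\eta$, Theorem \ref{thm:CN} applies with $\nu=\beta'$. So $\bar w(x,t)=\chi(2x)w(x,t)$ satisfies
\begin{equation}\label{eq:wbar}
\|\bar w(t)\|_{C^{\beta'}}\le C,\qquad\|\bar w(t)-\bar w(s)\|_\infty\le C|t-s|^{\beta/\sigma}\quad\text{for }s,t\in(-2^{-\sigma},0].
\end{equation}
The function $w-\bar w$ vanishes in $B_{1/4}$ and is bounded in $C^\beta$. Let $F(t)$ be the extension of $A_t(w-\bar w)$ from $B_{1/8}$ to $\R^n$ given by Lemma \ref{lem:tail}(i), and put
\[
\bar g=\chi g+F,\qquad\bar e=e+(L-A_t)(w-\bar w).
\]
Then $\bar w_t-L\bar w=\bar g+\bar e$ in $B_{1/8}\times(-1,0]$. By Lemma \ref{lem:tail}, $\|\bar g(t)\|_{C^a(\R^n)}\le C$, and $|\bar e|\le C\eta$ in $B_{1/8}$.

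\medskip\noindent\emph{Step 2}: Duhamel's formula holds approximately over short times.

Let $0<\epsilon<\min(1/40,\,2^{-\sigma}-4^{-\sigma})$, and set $\tau=\epsilon^{\sigma/\beta}$, so that $\epsilon^{2/\beta}\le\tau\le\epsilon$. For $-4^{-\sigma}\le t\le0$, define
\[
D(t)=\bar w(t)-T_{t-\tau,t}\bar w(t-\tau)-\int_{t-\tau}^tT_{s,t}\bar g(s)\,\ud s .
\]
We claim that if $\eta$ is small in terms of $\epsilon$, then
\begin{equation}\label{eq:D}
|D(t)|\le C\tau\epsilon\quad\text{in }B_{1/20}.
\end{equation}

Fix $t$, let $t_1=t-\tau$, and for $t_1\le t'\le t$ set
\[
\Phi(t')=T_{t_1,t'}\bar w(t_1)+\int_{t_1}^{t'}T_{s,t'}\bar g(s)\,\ud s .
\]
Choose $\ell\in(0,1)$ with $\ell^\beta+\ell^a\le\epsilon^{1+2/\beta}$, and require $\eta\le\epsilon\ell^2$. The mollification $\phi=\Phi^\ell$ is regular in $\R^n$, and $|\phi-\Phi|\le C\tau\epsilon$. It solves $\phi_t-A_t\phi=\bar g^\ell$, and $\|\phi\|_{C^2}\le C\ell^{-2}$. Hence
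\[
|\phi_t-L\phi-\bar g-\bar e|\le C(\ell^a+\eta\ell^{-2})\le C\epsilon\quad\text{in }B_{1/8}.
\]
At time $t_1$ we have $|\bar w-\phi|\le C\tau\epsilon$. On $\R^n\times[t_1,t]$, estimates \eqref{eq:wbar} and \eqref{eq:T2} give
\[
|\bar w-\phi|\le C(\tau^{\beta/\sigma}+\tau)\le C\epsilon .
\]
Lemma \ref{lem:comp} in $B_{1/10}$ now yields $|\bar w-\phi|\le C\tau\epsilon$ in $B_{1/20}$ at time $t$. This proves \eqref{eq:D}.

\medskip\noindent\emph{Step 3}: The approximating function.

For $-4^{-\sigma}\le t\le0$, let
\[
W(t)=\frac1\tau\int_{t-\tau}^tT_{s,t}\,\bar w^\epsilon(s)\,\ud s .
\]
By \eqref{eq:wbar} and \eqref{eq:T2}, $\|W(t)\|_{C^{\beta'}}\le C$ and $|W-\bar w|\le C\epsilon^\beta$. Interpolation gives
\begin{equation}\label{eq:close}
[W(t)-\bar w(t)]_{C^\beta}\le C\epsilon^{\beta(1-\beta/\beta')}.
\end{equation}
The function $W$ is regular in $\R^n$, and for a.e.\ $t$
\[
W_t-A_tW=\frac1\tau\big(\bar w^\epsilon(t)-T_{t-\tau,t}\bar w^\epsilon(t-\tau)\big)
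=\frac1\tau D^\epsilon(t)+\frac1\tau\int_{t-\tau}^tT_{s,t}\,\bar g^\epsilon(s)\,\ud s .
\]
By \eqref{eq:D}, the first term on the right is bounded by $C$ in $C^1(B_{1/40})$. The second is bounded by $C$ in $C^a(\R^n)$. Proposition \ref{prop:ti} with $R=1/40$ therefore provides $P$ with
\[
[W(t)-P]_{C^\beta(B_\delta)}\le C\delta^{\sigma+a-\beta}\quad\text{for }-\delta^\sigma<t\le0 .
\]
Finally, fix $\epsilon$ so that $\epsilon^{\beta(1-\beta/\beta')}\le\delta^3$, which in turn fixes $\ell$ and $\eta$. Since $\bar w=w$ in $B_\delta$ and $\sigma+a-\beta<3$, the lemma follows from \eqref{eq:close}.
\end{proof}

\end{document}
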